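\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fr}{Fr}
\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\CC{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fq{{\mathfrak q}}
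\newcommand\ab{{\mathrm{ab}}}
\renewcommand{\phi}{\varphi}

\title[The meeting times of two orbits]{The meeting times of two orbits:
dynamical Mordell--Lang for free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ and $\psi$ be arbitrary endomorphisms of a finitely generated free
group. We show that the set of all $n$ with $\phi^n(u)=\psi^n(v)$ is ultimately
periodic, with a period that depends only on $\phi$ and $\psi$, and that it is
decidable whether this set is infinite. This establishes a case of the dynamical
Mordell--Lang conjecture in which the dimension is unbounded and the maps may be
ramified. The proof combines linear recurrences in nilpotent quotients with a
rigidity theorem for orbits in completed coordinate rings.
\end{abstract}

\maketitle

\begin{small}\tableofcontents\end{small}

\section*{Introduction}

Given endomorphisms $\phi$ and $\psi$ of a group $G$ and elements $u,v\in G$, the
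\emph{equality set} of the two orbits is
\[
 E(u,v) \ = \ \{n\in\N\mid \phi^n(u)=\psi^n(v)\}.
\]
If $G=\Z^r$, then the Skolem--Mahler--Lech theorem shows that $E(u,v)$ is
\emph{ultimately periodic}, i.e.\ it is the union of a finite set and finitely
many infinite arithmetic progressions. This paper answers the same question for
the free group $F$ of rank $r$.

The question is an instance of the \emph{dynamical Mordell--Lang conjecture} of
Ghioca and Tucker (\cite{GT09}), which asserts that the times at which an orbit
of an endomorphism of a complex variety lies in a given closed subvariety form an
ultimately periodic set. Indeed, precomposition with $\phi$ and $\psi$ defines
endomorphisms $\Phi$ and $\Psi$ of $X=\Hom(F,\SL_2(\CC))=\SL_2(\CC)^r$. If
$\rho_0\in X$ is faithful, then $E(u,v)$ is the set of times at which the orbit
of $(\rho_0,\rho_0)$ under $\Phi\times\Psi$ lies in
\[
 \{(\rho,\rho')\in X\times X\mid \rho(u)=\rho'(v)\}.
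\]

The usual approach to such a problem is $p$-adic interpolation, which needs an
orbit that avoids the ramification locus modulo $p$. The word maps $\Phi$ and
$\Psi$ are in general ramified. They need not even be dominant, as
$(x,y)\mapsto(xy,yx)$ shows. A suitable starting point can be found for each map
separately, but the known constructions do not give one that suits both. We
avoid this difficulty by using two different points and comparing transcendence
degrees.

\subsection*{Earlier works}

If $\phi$ and $\psi$ are automorphisms, then $E(u,v)$ is ultimately periodic by
Bell's theorem on automorphisms of affine varieties (\cite{Bell06}), which Bell,
Ghioca and Tucker extended to \'etale maps (\cite{BGT10}). For arbitrary maps,
their work \cite{BGT15} gives the conclusion up to a set of density zero. For
ramified maps, the conjecture has been proved for polynomial maps of the plane
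(\cite{Xie17}) and for various split maps on products of curves (for instance in
\cite{XYZ26}). These results do not cover $\Phi\times\Psi$.

For free monoids, where no cancellation occurs, orbits are called \emph{D0L
sequences}. Honkala studies their equality sets in \cite{Hon12} and records their
ultimate periodicity as an open problem in \cite{Hon17}. He proves it for equality
sets that contain an infinite arithmetic progression (\cite{Hon17}) and for two
letters (\cite{Hon18}). The use of linear recurrences to compare D0L sequences
appears in Ruohonen's work (\cite{Ruo08}).

Our good point for a single map is obtained by the method of Borisov and Sapir
(\cite{BS05,BS09}) and of Amerik (\cite{Ame11}), which we apply through a theorem
of Hrushovski (\cite{Hru04,Var18}).

\subsection*{Periodicity}

Our main result gives periodicity uniformly in $u$ and $v$; cf.\ Theorem
\ref{thm:main} and Corollary \ref{cor:vf}.

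\begin{thmA}\label{thmA}
Let $\phi$ and $\psi$ be endomorphisms of a finitely generated free group or,
more generally, of a finitely generated virtually free group. Then there are
integers $m\geq1$ and $N\geq0$ such that for all $u$ and $v$ and every residue
class $P$ modulo $m$, the set $E(u,v)\cap P$ is finite or contains every $n\in P$
with $n\geq N$. In particular, $E(u,v)$ is ultimately periodic.
\end{thmA}

The endomorphisms need not be injective or surjective. The case of D0L sequences
is the special case in which all words involved are positive.

\subsection*{Detection in virtually nilpotent quotients}

Let $\gamma_c(K)$ denote the $c$-th term of the lower central series of a group
$K$. The following is Corollary \ref{cor:detect}.

\begin{thmA}\label{thmB}
Let $\phi$ and $\psi$ be endomorphisms of $F$. Then $F$ has a normal subgroup $K$
of finite index such that for all $u,v\in F$ there is a $c\geq 1$ for which
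\[
 \phi^n(u)\equiv\psi^n(v)\pmod{\gamma_c(K)}
 \qquad\text{implies}\qquad \phi^n(u)=\psi^n(v),
\]
with at most finitely many exceptions $n$.
\end{thmA}

\subsection*{Decidability}

The periodic part of the equality set can be computed; cf.\ Theorem
\ref{thm:algo}.

\begin{thmA}\label{thmC}
Given endomorphisms $\phi$ and $\psi$ of $F$ and $u,v\in F$, one can compute
finitely many arithmetic progressions that are contained in $E(u,v)$ and cover it
up to a finite set. In particular, it is decidable whether $E(u,v)$ is infinite.
\end{thmA}

\subsection*{Content overview}

Section \ref{sec:prelim} collects facts on linear recurrences and power series
rings. In section \ref{sec:rec}, we construct a recurrent ideal for a single ring
endomorphism. Section \ref{sec:asym} contains the main new step: two orbits that
approach each other at a recurrent ideal of each of the two maps are eventually
equal. In section \ref{sec:eq}, we deduce this convergence from infinitely many
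coincidences in a free group, which proves Theorems \ref{thmA} and \ref{thmB}.
Section \ref{sec:dec} proves Theorem \ref{thmC}. The appendix shows that some
natural simplifications fail and lists what we do not prove.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and gathers the standard tools that we use. A
\emph{residue class} is always a residue class in $\N=\{0,1,2,\dotsc\}$. We use
repeatedly that for a self-map $f$ of a finite set, the iterate $f^{j!}$ is
idempotent and independent of $j$ once $j$ is large.

\subsection{Linear recurrences}

The Skolem--Mahler--Lech theorem (\cite{Lech53}) implies the following. If
$\lambda_1,\dotsc,\lambda_s\in\CC^\times$ are such that no quotient
$\lambda_i/\lambda_j$ with $i\neq j$ is a root of unity, and if
$p_1,\dotsc,p_s$ are polynomials, not all zero, then $\sum p_i(n)\lambda_i^n$
vanishes for only finitely many $n\in\N$.

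\begin{lemma}\label{lem:sml}
Let $\Gamma$ be a finitely generated subgroup of $\CC^\times$ and $m$ a positive
multiple of the order of its torsion subgroup. Assume that
$s_n=\sum p_i(n)\lambda_i^n$ for all large $n$, with polynomials $p_i$ and
$\lambda_i\in\Gamma$. If $s_n=0$ for infinitely many $n$ in a residue class $P$
modulo $m$, then $s_n=0$ for all large $n\in P$.
\end{lemma}

\begin{proof}
Fix $n_0\in P$. For large $j$, we can write $s_{n_0+mj}=\sum q_i(j)\mu_i^j$ with
polynomials $q_i$ and distinct elements $\mu_i$ of the torsion free group
$\{\lambda^m\mid\lambda\in\Gamma\}$. Since this sum has infinitely many zeros,
all $q_i$ vanish.
\end{proof}

\subsection{Admissible rings and their completions}

\begin{defn}
A commutative ring $A$ is \emph{admissible} if it is finitely generated and
smooth over $\Z$ and if $A\otimes\overline\Q$ is an integral domain.
\end{defn}

An admissible ring $A$ is a Noetherian domain. If $\fm$ is a maximal ideal, then
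the rings $A/\fm^i$ are finite, and $A$ embeds into its completion
$\widehat A_\fm$. By smoothness,
\[
 \widehat A_\fm \ \simeq \ W[[z_1,\dotsc,z_d]]
\]
where $W$ is the ring of Witt vectors of the finite field $A/\fm$ and $d$ is the
relative dimension of $A$ over $\Z$. If $p$ is the characteristic of $A/\fm$,
then $W$ is obtained from $\Z_p$ by adjoining a root of unity of order prime to
$p$.

\subsection{Ranks}

Let $R=W[[z_1,\dotsc,z_d]]$ be such a completion. Its module of continuous
differentials $\Omega_R$ is free with basis $dz_1,\dotsc,dz_d$, and the map
$f\mapsto df$ is continuous. For a subset $S$ of $R$, let $V(S)$ be the subspace
of $\Omega_R\otimes_R\Frac R$ spanned by the $df$ with $f\in S$. The \emph{rank
of $S$} is $\rk S=\dim V(S)$.

\begin{lemma}\label{lem:rank}
Let $R=\widehat A_\fm$ and $R'=\widehat A_{\fm'}$ be completions of an admissible
ring $A$ at maximal ideals, and let $S\subset R$.
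\begin{enumerate}
 \item\label{rk1} If $f\in R$ is a limit of elements of $S$, then $df\in V(S)$.
 \item\label{rk2} If $\iota:R\to R'$ is a continuous ring homomorphism, then
 $\rk\iota(S)\leq\rk S$.
 \item\label{rk3} If $S\subset A$, then $\rk S$ is the transcendence degree of
 $\Q(S)$ over $\Q$. In particular, it does not depend on $\fm$.
\end{enumerate}
\end{lemma}

\begin{proof}
The intersection $V(S)\cap\Omega_R$ is the common kernel of finitely many
$R$-linear forms on $\Omega_R$. Hence it is closed, which shows \eqref{rk1}.

Let $s=\rk S$. Then $df_0\wedge\dotsb\wedge df_s=0$ in the free module
$\bigwedge^{s+1}\Omega_R$ for all $f_0,\dotsc,f_s\in S$. Applying the map induced
by $\iota$ yields $d\iota(f_0)\wedge\dotsb\wedge d\iota(f_s)=0$, which shows
\eqref{rk2}.

Let $L=\Frac A$. Since $\Omega_R=\Omega_{A/\Z}\otimes_AR$, we have
$\Omega_R\otimes_R\Frac R=\Omega_{L/\Q}\otimes_L\Frac R$. In characteristic $0$,
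elements of $L$ are algebraically independent if and only if their differentials
in $\Omega_{L/\Q}$ are linearly independent. This shows \eqref{rk3}.
\end{proof}

\subsection{Retractions}

The next lemma rests on Cartan's classical linearization of retractions.

\begin{lemma}\label{lem:retract}
Let $R=W[[z_1,\dotsc,z_d]]$ be as above and $e:R\to R$ a local ring homomorphism
with $e\circ e=e$. If $f\in R$ satisfies $df\in V(e(R))$, then $e(f)=f$.
\end{lemma}

\begin{proof}
On the residue field, $e$ is injective and idempotent, hence the identity. So $e$
fixes the roots of unity of order prime to $p$. Being local, $e$ is continuous,
and it is therefore $W$-linear.

Let $\epsilon:R\to W$ be the evaluation at $z=0$ and $J=\ker(\epsilon\circ e)$.
The map $\epsilon\circ e$ is the evaluation at a point of $(pW)^d$, so $J/J^2$ is
a free $W$-module of rank $d$. Since $e$ is idempotent, it maps $J$ into $J$ and
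induces a projection of $J/J^2$. Choose $y_1,\dotsc,y_d\in J$ such that the
classes of $y_1,\dotsc,y_s$ form a basis of the image of this projection and the
remaining classes form a basis of its kernel. Put
\[
 z_i'=e(y_i)\quad\text{for }i\leq s \qquad\text{and}\qquad
 z_i'=y_i-e(y_i)\quad\text{for }i>s.
\]
Then $z_i'\equiv y_i\pmod{J^2}$, so $R=W[[z_1',\dotsc,z_d']]$. Moreover
$e(z_i')=z_i'$ for $i\leq s$ and $e(z_i')=0$ for $i>s$. Thus
$e(R)=W[[z_1',\dotsc,z_s']]$, and the hypothesis says that
$\partial f/\partial z_i'=0$ for all $i>s$. Since $W$ is a domain of
characteristic $0$, we conclude that $f\in e(R)$, i.e.\ $e(f)=f$.
\end{proof}

\section{Recurrent ideals}\label{sec:rec}

Let $\sigma$ be an endomorphism of an admissible ring $A$. Modulo a power $\fm^i$
of a maximal ideal, the sequence of iterates $\sigma^n$ is ultimately periodic,
but its preperiod may grow with $i$. In this section, we find an ideal $\fm$ for
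which it does not.

\begin{defn}
A maximal ideal $\fm$ of $A$ is \emph{recurrent for $\sigma$ from time $N$} if
for every $i\geq1$ there is an $l\geq1$ such that
$\sigma^{n+l}(a)\equiv\sigma^n(a)\pmod{\fm^i}$ for all $a\in A$ and $n\geq N$. It
is \emph{recurrent for $\sigma$} if this holds for some $N$.
\end{defn}

The congruence then also holds for all multiples of $l$. Hence for all $t\geq1$,
$n\geq N$ and $a\in A$, we have
\begin{equation}\label{eq:rec}
 \lim_{j\to\infty}\ \sigma^{n+t\cdot j!}(a) \ = \ \sigma^n(a)
 \qquad\text{in }\widehat A_\fm.
\end{equation}

We need the following theorem of Hrushovski (\cite{Hru04}). A geometric proof is
given by Varshavsky in \cite[Corollary 0.3]{Var18}.

\begin{thm}\label{thm:hru}
Let $Y$ be a geometrically irreducible scheme of finite type over $\F_p$ with
Frobenius $\Fr$, and let $f:Y\to Y$ be a dominant morphism. Then the points
$y\in Y(\overline\F_p)$ with $f(y)=\Fr^l(y)$ for some $l$ are Zariski dense. In
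particular, the closed points of $Y$ that are fixed by $f$ are dense in $Y$.
\end{thm}

The following consequence is close to results in \cite{BS09} and \cite{Ame11}. We
include a proof in the form that we need.

\begin{prop}\label{prop:rec}
Every endomorphism $\sigma$ of an admissible ring $A$ has a recurrent maximal
ideal.
\end{prop}

\begin{proof}
Since $A$ is Noetherian, there is an $N$ with $\ker\sigma^{N+1}=\ker\sigma^N$.
The subring $B=\sigma^N(A)$ is finitely generated, $B\otimes\overline\Q$ is a
domain, and $\sigma$ restricts to an injective endomorphism of $B$. Let
$f:Y\to Y$ be the corresponding endomorphism of $Y=\Spec B$.

The fields $\sigma(\Frac B)\subset\Frac B$ are finitely generated over $\Q$ and
have the same transcendence degree, so this extension is finite and separable.
Thus $f$ is \'etale on a nonempty open subset $U$ of $Y$. By Chevalley's theorem,
we can shrink $U$ so that it lies in the image of the morphism $\Spec A\to Y$
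given by the inclusion $B\subset A$.

For all but finitely many primes $p$, the fibre $Y_p$ over $\F_p$ is
geometrically irreducible (\cite[Th\'eor\`eme 9.7.7]{EGA}) and meets $U$. Fix
such a prime. The restriction of $f$ to $Y_p$ is \'etale, hence open, on
$U\cap Y_p$, and is therefore dominant. By Theorem \ref{thm:hru}, $U$ contains a
maximal ideal $\fq$ of $B$ with $f(\fq)=\fq$.

The endomorphism that $\sigma$ induces on the finite field $B/\fq$ is bijective.
Since $f$ is unramified at $\fq$, the set $\sigma(\fq)$ generates the ideal
$\fq B_\fq$. Hence $\sigma$ is surjective on $\fq/\fq^2$, thus on all
$\fq^i/\fq^{i+1}$, and thus on all $B/\fq^i$. As $B/\fq^i$ is finite, some power
$\sigma^l$ with $l\geq1$ is the identity on it.

Since $\fq$ lies in the image of $\Spec A$, it is contained in a maximal ideal
$\fm$ of $A$. We have $\fq^i\subset\fm^i$, and $\sigma^n(a)\in B$ for all
$a\in A$ and $n\geq N$. Therefore $\fm$ is recurrent from time $N$.
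\end{proof}

\section{Asymptotic orbits}\label{sec:asym}

We now consider two endomorphisms. A recurrent ideal of one need not be recurrent
for the other. The proof below shows, however, that an orbit of the second map is
forced to be recurrent there if it is asymptotic to an orbit of the first map at
both ideals.

\begin{thm}\label{thm:asym}
Let $\sigma$ and $\tau$ be endomorphisms of an admissible ring $A$, with
respective recurrent ideals $\fm_\sigma$ and $\fm_\tau$, and let $m\geq1$. Then
there is an $N\geq 0$ with the following property. Let $a,b\in A$ and let $P$ be
a residue class modulo $m$ such that
\begin{equation}\label{eq:asym}
 \lim_{n\to\infty,\ n\in P}\big(\sigma^n(a)-\tau^n(b)\big) \ = \ 0
\end{equation}
both in $\widehat A_{\fm_\sigma}$ and in $\widehat A_{\fm_\tau}$. Then
$\sigma^n(a)=\tau^n(b)$ for all $n\in P$ with $n\geq N$.
\end{thm}

\begin{proof}
We begin with the definition of $N$. Choose $N_0$ such that both ideals are
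recurrent from time $N_0$. Let $\pi:A\to A/\fm_\sigma$ be the quotient map. Since
there are only finitely many ring homomorphisms $A\to A/\fm_\sigma$, there is a
positive multiple $t$ of $m$ with $\pi\circ\tau^{2t}=\pi\circ\tau^t$. We put
$N=N_0+t$.

The kernel $\fn$ of $\pi\circ\tau^t$ is a maximal ideal of $A$ with
$\tau^t(\fn)\subset\fn$ and $\tau^t(\fn)\subset\fm_\sigma$. Let
$R=\widehat A_\fn$. Then $\tau^t$ extends to local homomorphisms
\[
 \theta:\ R\longrightarrow R \qquad\text{and}\qquad
 \iota:\ R\longrightarrow\widehat A_{\fm_\sigma}.
\]
On each of the finite rings $A/\fn^i$, the iterates $\theta^{j!}$ stabilize to an
idempotent endomorphism. Thus $e=\lim\theta^{j!}$ exists and is an idempotent
local endomorphism of $R$.

Now let $a$, $b$ and $P$ satisfy \eqref{eq:asym}. We write $a_n=\sigma^n(a)$ and
$b_n=\tau^n(b)$, and put
\[
 P_0=\{n\in P\mid n\geq N_0\},\qquad S_a=\{a_{n+t}\mid n\in P_0\},\qquad
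 S_b=\{b_n\mid n\in P_0\}.
\]
Note that $P_0+t\subset P_0$ since $m$ divides $t$. By Lemma
\ref{lem:rank}\eqref{rk3}, the ranks of $S_a$ and $S_b$ can be computed in any of
the three completions.

As the first step, we work in $\widehat A_{\fm_\tau}$. For $n\in P_0$, equation
\eqref{eq:rec} for $\tau$ and the hypothesis \eqref{eq:asym} give
\[
 b_n \ = \ \lim_{j\to\infty}b_{n+t\cdot j!} \ = \ \lim_{j\to\infty}a_{n+t\cdot j!}.
\]
So every element of $S_b$ is a limit of elements of $S_a$. By Lemma
\ref{lem:rank}\eqref{rk1},
\begin{equation}\label{eq:step1}
 \rk S_b \ \leq \ \rk S_a.
\end{equation}

As the second step, we work in $\widehat A_{\fm_\sigma}$. For $n\in P_0$, the
continuity of $\iota$, the hypothesis \eqref{eq:asym} and equation \eqref{eq:rec}
for $\sigma$ give
\begin{equation}\label{eq:step2}
 \iota\big(e(b_n)\big) \ = \ \lim_{j\to\infty}b_{n+t+t\cdot j!}
 \ = \ \lim_{j\to\infty}a_{n+t+t\cdot j!} \ = \ a_{n+t}.
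\end{equation}
Thus $S_a=\iota(e(S_b))$. Together with \eqref{eq:step1} and Lemma
\ref{lem:rank}\eqref{rk2}, this yields
\begin{equation}\label{eq:ranks}
 \rk S_b \ \leq \ \rk S_a \ \leq \ \rk e(S_b).
\end{equation}

As the last step, we work in $R$. Each $e(b_n)=\lim b_{n+t\cdot j!}$ with
$n\in P_0$ is a limit of elements of $S_b$, so $V(e(S_b))\subset V(S_b)$ by Lemma
\ref{lem:rank}\eqref{rk1}. By \eqref{eq:ranks}, these two spaces are equal. Hence
$db_n\in V(e(R))$ for every $n\in P_0$, and Lemma \ref{lem:retract} shows that
$e(b_n)=b_n$. Substituting this into \eqref{eq:step2}, we obtain
\[
 b_{n+t} \ = \ \iota(b_n) \ = \ a_{n+t}
\]
for all $n\in P_0$, as claimed.
\end{proof}

\section{Equality sets}\label{sec:eq}

In this section, we apply Theorem \ref{thm:asym} to the coordinate ring of
$\SL_2^r$. Throughout, $F$ is the free group with basis $x_1,\dotsc,x_r$, and
$\phi$ and $\psi$ are endomorphisms of $F$.

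\subsection{The generic representation}\label{subsec:generic}

Let $A$ be the coordinate ring of the group scheme $\SL_2^r$ over $\Z$. It is
admissible. Let $\rho:F\to\SL_2(A)$ be the homomorphism that sends $x_i$ to the
$i$-th generic matrix. Every homomorphism $F\to\SL_2(\Z)$ is a specialization of
$\rho$. Since $F$ embeds into $\SL_2(\Z)$, the map $\rho$ is injective.

There is a unique ring endomorphism $\sigma$ of $A$ that maps $\rho(x_i)$ to
$\rho(\phi(x_i))$ entry by entry. Similarly, $\psi$ defines an endomorphism
$\tau$. For all $w\in F$ and $n\in\N$, we have
\begin{equation}\label{eq:equiv}
 \sigma^n(\rho(w))=\rho(\phi^n(w)) \qquad\text{and}\qquad
 \tau^n(\rho(w))=\rho(\psi^n(w)).
\end{equation}
Using Proposition \ref{prop:rec}, we fix recurrent ideals $\fm_\sigma$ for
$\sigma$ and $\fm_\tau$ for $\tau$.

\subsection{Magnus expansions}

\begin{defn}
A \emph{level} is a pair $(K,m)$ where
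\begin{itemize}
 \item $K$ is a normal subgroup of finite index in $F$ with $\phi(K)\subset K$
 and $\psi(K)\subset K$;
 \item $m$ is a positive multiple of the order of the torsion subgroup of
 $\Gamma_K$, the subgroup of $\CC^\times$ generated by the nonzero eigenvalues of
 $\phi$ and $\psi$ on $K^\ab\otimes\CC$.
\end{itemize}
A level is \emph{adapted} if $\rho(w)$ is congruent to the identity matrix modulo
$\fm_\sigma$ and modulo $\fm_\tau$ for all $w\in K$.
\end{defn}

\begin{ex}\label{ex:levels}
For $q\geq1$, let $K_q$ be the intersection of the kernels of all homomorphisms
from $F$ to the symmetric group on $q$ letters. It has finite index and is mapped
into itself by every endomorphism of $F$. Let $m_q$ be the number of roots of
unity in the number field generated by the eigenvalues of $\phi$ and $\psi$ on
$K_q^\ab\otimes\CC$. Then $(K_q,m_q)$ is a level. It is adapted as soon as the
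finite group $\SL_2(A/\fm_\sigma)\times\SL_2(A/\fm_\tau)$ embeds into the
symmetric group, and thus for all large $q$.
\end{ex}

Let $(K,m)$ be a level, $h=[F:K]$ and $I$ the augmentation ideal of the group
ring $\Z[K]$. Since $K$ is free of finite rank, the Magnus expansion
(\cite[Chapter 5]{MKS}) identifies $\Z[K]/I^c$ with a ring of noncommutative
polynomials modulo terms of degree at least $c$. In particular, $\Z[K]/I^c$ is a
free abelian group of finite rank, and $I^j/I^{j+1}$ is naturally isomorphic to
$(K^\ab)^{\otimes j}$. Moreover $\gamma_c(K)\subset1+I^c$.

For $u,v\in F$, the powers $u^h$ and $v^h$ lie in $K$, and we define
\[
 E_c(u,v) \ = \ \{n\in\N\mid \phi^n(u^h)-\psi^n(v^h)\in I^c\}.
\]
These sets decrease with $c$, and they contain $E(u,v)$.

\begin{lemma}\label{lem:magnus}
Let $(K,m)$ be a level, $c\geq1$ and $P$ a residue class modulo $m$. Then every
coordinate of $\phi^n(u^h)-\psi^n(v^h)$ with respect to a basis of $\Z[K]/I^c$
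vanishes either for finitely many or for all but finitely many $n\in P$.
Consequently $E_c(u,v)\cap P$ is finite or has finite complement in $P$.
\end{lemma}

\begin{proof}
Both $\phi$ and $\psi$ act linearly on $\Z[K]/I^c$ and preserve the filtration by
the powers of $I$. On $I^j/I^{j+1}$, they act as the $j$-th tensor powers of
their actions on $K^\ab$. So their nonzero eigenvalues on $\Z[K]/I^c$ lie in
$\Gamma_K$. By the Jordan normal form, each coordinate satisfies the hypothesis
of Lemma \ref{lem:sml} for $\Gamma=\Gamma_K$.
\end{proof}

What matters for the sequel is that the same modulus $m$ works for every $c$.

\subsection{Free groups}

\begin{thm}\label{thm:main}
Let $(K,m)$ be an adapted level. Then there is an $N\geq0$ such that for all
$u,v\in F$ and every residue class $P$ modulo $m$, exactly one of the following
holds.
\begin{enumerate}
 \item\label{main1} $E(u,v)$ contains every $n\in P$ with $n\geq N$.
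 \item\label{main2} $E_c(u,v)\cap P$ is finite for some $c\geq1$, and hence so is
 $E(u,v)\cap P$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $N$ be given by Theorem \ref{thm:asym} for $\sigma$, $\tau$, $\fm_\sigma$,
$\fm_\tau$ and $m$. The two cases exclude each other, so we assume that
\eqref{main2} fails and prove \eqref{main1}. By Lemma \ref{lem:magnus}, for every
$c$ we have $\phi^n(u^h)-\psi^n(v^h)\in I^c$ for all large $n\in P$.

Let $\fm$ be one of $\fm_\sigma$ and $\fm_\tau$. Extend $\rho$ to a ring
homomorphism $\Z[K]\to M_2(A)$. Since the level is adapted, it maps $I$ into
$M_2(\fm)$ and therefore $I^c$ into $M_2(\fm^c)$. By \eqref{eq:equiv}, each of
the four entries of
\[
 \sigma^n\big(\rho(u^h)\big)-\tau^n\big(\rho(v^h)\big)
\]
thus converges to $0$ in $\widehat A_\fm$ as $n\to\infty$ in $P$. Theorem
\ref{thm:asym}, applied to each entry, shows that this matrix is zero for all
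$n\in P$ with $n\geq N$. Since $\rho$ is injective on $F$, we get
$\phi^n(u)^h=\psi^n(v)^h$ for these $n$. Roots in a free group are unique, so
$\phi^n(u)=\psi^n(v)$.
\end{proof}

Adapted levels exist by Example \ref{ex:levels}, so this proves Theorem
\ref{thmA} for free groups.

\begin{cor}\label{cor:detect}
Let $(K,m)$ be an adapted level and $u,v\in F$. Then there is a $c\geq1$ such
that all but finitely many $n$ with $\phi^n(u)\equiv\psi^n(v)\pmod{\gamma_c(K)}$
lie in $E(u,v)$.
\end{cor}

\begin{proof}
Choose a $c$ that works for all residue classes in case \eqref{main2} of Theorem
\ref{thm:main}. Then $E(u,v)$ has finite complement in $E_c(u,v)$. If $\phi^n(u)$
and $\psi^n(v)$ are congruent modulo the normal subgroup $\gamma_c(K)$ of $F$,
then so are their $h$-th powers. Since $\gamma_c(K)\subset1+I^c$, this implies
$n\in E_c(u,v)$.
\end{proof}

\subsection{Virtually free groups}

We pass to finite extensions by encoding a coset as an additional free generator.
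This device is taken from Carvalho's work \cite{Car23}.

\begin{cor}\label{cor:vf}
Theorem \ref{thmA} holds for endomorphisms $\phi$ and $\psi$ of a finitely
generated virtually free group $G$.
\end{cor}

\begin{proof}
Let $L_0$ be a free normal subgroup of finite index and $L$ the intersection of
the kernels of all homomorphisms $G\to G/L_0$. Then $L$ is free, normal, of
finite index and invariant under all endomorphisms. Choose $t\geq1$ such that
$\phi^t$ and $\psi^t$ induce idempotent maps on $G/L$, and fix representatives of
the cosets of $L$.

For each representative $g$ whose coset is fixed by both $\phi^t$ and $\psi^t$,
we define endomorphisms $\phi_g$ and $\psi_g$ of the free group
$L\ast\langle z\rangle$. They agree with $\phi^t$ and $\psi^t$ on $L$, and
\[
 \phi_g(z)=\big(\phi^t(g)g^{-1}\big)\,z,\qquad
 \psi_g(z)=\big(\psi^t(g)g^{-1}\big)\,z,
\]
where the terms in parentheses are elements of $L$. Both maps preserve the subset
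$Lz$. The homomorphism $L\ast\langle z\rangle\to G$ that is the inclusion on $L$
and sends $z$ to $g$ is injective on $Lz$. It intertwines $\phi_g$ with $\phi^t$
and $\psi_g$ with $\psi^t$. Let $m'$ and $N'$ satisfy the conclusion of Theorem
\ref{thmA} for all of the finitely many pairs $(\phi_g,\psi_g)$.

Let $u,v\in G$ and $t\leq k<2t$. The coset of $\phi^k(u)$ is fixed by $\phi^t$,
and that of $\psi^k(v)$ is fixed by $\psi^t$. If these cosets differ, then
$E(u,v)$ contains no number $k+tj$ with $j\geq0$. Otherwise $\phi^k(u)=yg$ and
$\psi^k(v)=y'g$ for some $y,y'\in L$ and a representative $g$ as above, and
$k+tj\in E(u,v)$ if and only if $\phi_g^j(yz)=\psi_g^j(y'z)$. So the claim holds
with $m=tm'$ and $N=t(N'+2)$.
\end{proof}

\section{Decidability}\label{sec:dec}

We return to the free group $F$. In this section, we show that each of the two
cases of Theorem \ref{thm:main} has a certificate that can be checked. There is
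no need to compute the recurrent ideals.

\subsection{Certificates}

The first test is the well-known application of Hilbert's basis theorem to
equivalence problems for iterated morphisms; cf.\ \cite{Hon00}.

\begin{lemma}\label{lem:test1}
Given $\phi$, $\psi$, $u$, $v$, $n_0\geq0$ and $m\geq1$, it is decidable whether
$n_0+mj\in E(u,v)$ for all $j\geq0$.
\end{lemma}

\begin{proof}
Consider the endomorphism $\eta=\sigma^m\otimes\tau^m\otimes\mathrm{id}$ of
$A\otimes A\otimes\Q$ and the matrix
\[
 M \ = \ \rho(\phi^{n_0}(u))\otimes1\otimes 1 \ - \ 1\otimes\rho(\psi^{n_0}(v))\otimes1
\]
over this ring. Let $J_l$ be the ideal generated by the entries of
$M,\eta(M),\dotsc,\eta^l(M)$. Using Gr\"obner bases, we find an $l$ with
$J_{l+1}=J_l$. Then $\eta(J_l)\subset J_l$, so $J_l$ contains the entries of
$\eta^j(M)$ for all $j$. The multiplication map to $A\otimes\Q$ sends $\eta^j(M)$
to $\rho(\phi^n(u))-\rho(\psi^n(v))$ where $n=n_0+mj$. Hence it suffices to check
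$j=0,\dotsc,l$.
\end{proof}

\begin{lemma}\label{lem:test2}
Given $\phi$, $\psi$, $u$, $v$, a level $(K,m)$, a residue class $P$ modulo $m$
and $c\geq1$, it is decidable whether $E_c(u,v)\cap P$ is finite.
\end{lemma}

\begin{proof}
Let $n_0=\min P$ and let $\delta_j$ be the class of $\phi^n(u^h)-\psi^n(v^h)$ in
$\Z[K]/I^c$ for $n=n_0+mj$. By Lemma \ref{lem:magnus}, $E_c(u,v)\cap P$ is
infinite if and only if $\delta_j=0$ for all large $j$. By the Cayley--Hamilton
theorem, the $\delta_j$ satisfy a monic linear recurrence whose order $D$ is
twice the rank of $\Z[K]/I^c$. Such a sequence is eventually zero if and only if
$\delta_D=\dotsb=\delta_{2D-1}=0$.
\end{proof}

\subsection{The algorithm}

\emph{Skolem's problem} asks whether a given integer linear recurrence sequence
has a zero.

\begin{thm}\label{thm:algo}
There is an algorithm that computes from $\phi$, $\psi$, $u$ and $v$ two integers
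$m$ and $N$ and a union $Q$ of residue classes modulo $m$ such that $E(u,v)$ is
the union of $\{n\in Q\mid n\geq N\}$ and a finite set. With an oracle for
Skolem's problem, this finite set can be computed as well.
\end{thm}

\begin{proof}
The levels $(K_q,m_q)$ of Example \ref{ex:levels} are computable, together with a
basis of $K_q$. We enumerate all triples $(q,c,N)$ of positive integers. For each
residue class $P$ modulo $m_q$, we use Lemmas \ref{lem:test1} and \ref{lem:test2}
to test whether $E(u,v)$ contains all $n\in P$ with $n\geq N$, and whether the
set $E_c(u,v)\cap P$ for the level $(K_q,m_q)$ is finite. We stop at the first
triple for which every class passes one of the two tests. We return $m=m_q$, the
number $N$ and the union $Q$ of the classes that pass the first test.

The output is correct since $E(u,v)\subset E_c(u,v)$. The search terminates by
Theorem \ref{thm:main}, since $(K_q,m_q)$ is adapted for large $q$.

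If $P$ passes the second test, then the proof of Lemma \ref{lem:test2} finds a
coordinate of the sequence $\delta_j$ that is not eventually zero. By Lemma
\ref{lem:magnus}, it has only finitely many zeros. Applying the oracle to its
successive tails yields a bound for these zeros, and thus for $E(u,v)\cap P$. The
finitely many remaining values of $n$ can be checked directly.
\end{proof}

\appendix

\section{Simplifications that fail, and what is not proved}

The proof passes to a subgroup of finite index, uses infinite nilpotent quotients
of it, and works at two maximal ideals. The following examples explain these
choices.

\subsection{Nilpotent quotients of the whole group}

One cannot take $K=F$ in Theorem \ref{thmB}.

\begin{ex}
Let $F$ be free on $x$ and $y$, and let $\phi(x)=[x,y]$ and $\phi(y)=[x,y^2]$.
These two elements do not commute, so $\phi$ is injective and $E(x,1)$ is empty
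for every $\psi$. On the other hand $\phi^n(x)\in\gamma_{2^n}(F)$, so the two
orbits eventually agree in every nilpotent quotient of $F$.
\end{ex}

\subsection{Finite quotients}

Finite quotients cannot replace the groups $F/\gamma_c(K)$ either.

\begin{ex}
Let $\phi(x)=x$, $\phi(y)=yx$, $\psi(x)=x^2$, $\psi(y)=y$ and $u=v=yx$. Then
$\phi^n(u)=yx^{n+1}$ and $\psi^n(v)=yx^{2^n}$, so $E(u,v)=\{0,1\}$. The
increasing sequence given by $n_0=2$ and $n_{i+1}=2^{n_i}-1$ is eventually
constant modulo every $q$, as follows from Euler's theorem by induction on $q$.
Thus $n_i+1\equiv2^{n_i}\pmod q$ for all large $i$, and the two orbits meet
infinitely often in every finite quotient of $F$.
\end{ex}

\subsection{A single recurrent ideal}

Theorem \ref{thm:asym} fails if \eqref{eq:asym} is required only at $\fm_\sigma$.

\begin{ex}
Let $A=\Z[T]$, $\sigma=\mathrm{id}$, $\tau(T)=2T$, $a=0$ and $b=T$. The ideal
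$\fm_\sigma=(2,T)$ is recurrent for $\sigma$. The difference
$\sigma^n(a)-\tau^n(b)=-2^nT$ converges to $0$ in $\widehat A_{\fm_\sigma}$, but
it never vanishes.
\end{ex}

\subsection{Limits of the method}

We do not prove the dynamical Mordell--Lang conjecture for $\Phi\times\Psi$ in
full. The rank comparison in Theorem \ref{thm:asym} needs an identity between
functions on the whole representation variety, with one endomorphism on each
side. It does not apply to arbitrary starting points or arbitrary subvarieties.
We also obtain no bound for the finitely many exceptional elements of $E(u,v)$.
In particular, our algorithm decides whether $E(u,v)$ is empty only with an
oracle for Skolem's problem.

\end{document}
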